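\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Perron numbers as growth rates]{Large Perron numbers with small conjugates are growth rates of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

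\begin{abstract}
We ask which Perron numbers are growth rates of Coxeter groups.
We prove that every Salem or Pisot number $\lambda\ge4000$, and some power of every Perron number, is the growth rate of a right-angled Coxeter group.
More generally, we find an open subset $\cD$ of the unit disc which governs the Galois conjugates of growth rates.
For right-angled groups it gives a necessary condition which is asymptotically sufficient, uniformly in the degree.
For arbitrary Coxeter groups, the closure of $\cD$ is exactly the set of limits of the ratios $\lambda'/\lambda$, where $\lambda\to\infty$ is a growth rate and $\lambda'$ is a conjugate of $\lambda$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\Gamma,S)$ be a Coxeter system with $S$ finite, and let $a_k$ count the elements of $\Gamma$ of word length $k$.
The series $f_S(t)=\sum a_kt^k$ is the \textit{growth series}, and $\lambda=\limsup a_k^{1/k}$ is the \textit{growth rate}.
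When $\lambda>1$, it is an algebraic integer.
Throughout the paper, $\lambda'$ denotes a Galois conjugate of $\lambda$ different from $\lambda$.
A real algebraic integer $\lambda>1$ is a \textit{Perron number} if $|\lambda'|<\lambda$ for all $\lambda'$.
It is a \textit{Pisot number} if $|\lambda'|<1$ for all $\lambda'$, and a \textit{Salem number} if $|\lambda'|\le1$ for all $\lambda'$ with equality at least once.

Compact Coxeter polygons and polyhedra in $\mathbb{H}^2$ and $\mathbb{H}^3$ have Salem numbers or quadratic units as growth rates \cite{CW,Pa}, and non-compact polygons of finite area give Pisot numbers \cite{Fl}.
Kellerhals and Perren \cite{KP} conjectured that hyperbolic Coxeter polytopes give Perron numbers in every dimension, and Yukita \cite{Y} proved this in dimension $3$.
The Perron property was later established for right-angled and $\infty$-spanned Coxeter groups by Kolpakov and Talambutsa \cite{KT1,KT2}; see also \cite{BY}.

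These results do not say whether the Perron property is the right description of growth rates.
For shifts of finite type it is: by Lind's theorem \cite{Li}, the entropies of the nontrivial mixing ones are exactly the logarithms of Perron numbers.
For Coxeter groups, the results on the converse that we know of concern small numbers or particular families.
Terragni \cite{Te} showed that no growth rate lies in $(1,1.13)$.
Kellerhals and Liechti \cite{KL} showed that some Salem numbers are not growth rates of compact hyperbolic Coxeter polyhedra.
Oh \cite{Oh} studied the realization of Salem polynomials by right-angled Coxeter groups, and noted that no Salem number below the golden ratio is the growth rate of such a group.
Our first result is a converse with no restriction on the degree.

\begin{Thm}
Let $\lambda\ge4000$ be a real algebraic integer with $|1+\lambda'|\le(1+\lambda)/20$ for all $\lambda'$.
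Then $\lambda$ is the growth rate of a right-angled Coxeter group if and only if no $\lambda'$ is a real number less than $-1$.

In particular, every Salem number and every Pisot number $\lambda\ge4000$ is the growth rate of a right-angled Coxeter group, and so is some power of every Perron number.
\end{Thm}

Some hypothesis on the conjugates beyond the Perron property is needed, and we determine the asymptotically sharp one.
By a \textit{sector} we mean a set
\[
\Sigma=\{\rho e^{i\theta}\;:\;\rho\ge0,\ -\alpha\le\theta\le\beta\},\qquad 0\le\alpha,\beta\le\tfrac{\pi}{2}.
\]
We call $w\in\C$ \textit{tame} if the map $g_w(z)=1-we^{-z}$ sends some sector into itself, and we put
\[
\cK=\{\zeta\ne0\;:\;1/\zeta\text{ is not tame}\},\qquad \cD=\cK\cup\{|\zeta|<e^{-2}\}.
\]
We shall see that $\cD$ is an open subset of the unit disc.

\begin{Thm}
(1) If $\lambda>1$ is the growth rate of a right-angled Coxeter group, then $\frac{1+\lambda'}{1+\lambda}\in\cD\sm(-\infty,0]$ for all $\lambda'$.

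(2) For every compact set $C\subset\cD$ there is a constant $\lambda_C$ with the following property.
Every real algebraic integer $\lambda\ge\lambda_C$ such that $\frac{1+\lambda'}{1+\lambda}\in C\sm(-\infty,0]$ for all $\lambda'$ is the growth rate of a right-angled Coxeter group.
\end{Thm}

The same region controls all Coxeter groups, and in particular hyperbolic reflection groups of every dimension.

\begin{Thm}
Consider all sequences $\lambda_n\to\infty$ of growth rates of Coxeter systems, together with conjugates $\lambda_n'\ne\lambda_n$.
The set of limits of the sequences $\lambda_n'/\lambda_n$ is exactly $\overline{\cD}$.
This set meets the unit circle only at $1$, and it meets the real axis in $[-e^{-2},1]$.
\end{Thm}

Thus large growth rates are much more special than Perron numbers.
For example, the Perron number $(n+\sqrt{9n^2+4})/2$ is not the growth rate of any Coxeter group when $n$ is large.
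Also, for large $\lambda$ the constant $1/20$ in Theorem A can be replaced by any number less than $e^{-2}$, and by no larger number.
The bound $4000$ has not been optimized.
We make no claim that the groups we construct act as hyperbolic reflection groups.

Several ideas come from elsewhere.
The growth series of a right-angled Coxeter group is essentially the reciprocal of an independence polynomial.
The vertex recursion of Section 3 is the one used by Shearer \cite{Sh} and by Scott and Sokal \cite{SS} to obtain zero-free discs for such polynomials.
For graphs of bounded degree, larger zero-free regions have been found through invariant domains \cite{PR,BCSV}, and zeros have been produced by complex dynamics and Montel's theorem \cite{PR,BGGS,BBGPR}.
Our treatment of non-real conjugates follows that approach.
Realizing an algebraic integer by studying a set of ratios closed under graph operations goes back to Salez's work on eigenvalues of trees \cite{Sa}.
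The carrying argument in Lemma \ref{lem:digits} is of the kind used for number systems with an algebraic base; see \cite{ATZ}.
The main new step is Proposition \ref{prop:open}, which turns approximate realization into exact realization.

Section 2 collects the formulas for growth series and the basic properties of $\cD$.
Section 3 proves the restrictions on the conjugates.
Section 4 constructs groups with a prescribed growth rate and completes the proofs of the three theorems.

\section{Preliminaries}

\subsection{Growth series}

\begin{defi}(Coxeter graph, spherical subset, right-angled group)

The \textit{Coxeter graph} of $(\Gamma,S)$ has vertex set $S$, and two generators are joined when they do not commute.
We write $N(s)$ for the set of neighbours of $s$, and $N[T]$ for the union of $T\subset S$ with the set of its neighbours.
For $X\subset S$, let $\Gamma_X$ be the subgroup generated by $X$, let $f_X$ be its growth series, and put $Z_X=1/f_X$.
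A subset $T$ is \textit{spherical} if $\Gamma_T$ is finite, and then $\ell_T$ denotes the length of its longest element.
The system is \textit{right-angled} if every edge has label $\infty$.
Every finite simple graph defines a right-angled system in this way.
\end{defi}

We use the following classical facts; see \cite{Hu}.

\begin{theo}\label{th:classical}
(i) (Solomon \cite{So}) If $T$ is spherical, then $f_T(t)=\prod_{i=1}^{|T|}\frac{1-t^{d_i}}{1-t}$ for some integers $d_i\ge2$.
If $T$ is also connected, then $\ell_T\ge|T|(|T|+1)/2$, by the classification.

(ii) (Steinberg \cite{St}) For every $X\subset S$,
\begin{equation}\label{eq:steinberg}
Z_X(t)=\sum_{T\subset X\ \mathrm{spherical}}(-1)^{|T|}\frac{t^{\ell_T}}{f_T(t)}.
\end{equation}

(iii) For $X,A\subset S$, the quotient $f_X/f_{X\sm A}$ is the length generating series of the elements of $\Gamma_X$ whose right descents all lie in $A$.
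\end{theo}

By Pringsheim's theorem, the radius of convergence of $f_X$ is the smallest positive zero of the rational function $Z_X$, and is infinite if there is no such zero.
If $\lambda>1$ is the growth rate of $(\Gamma,S)$, then $Z_S(1/\lambda')=0$ for all $\lambda'$, and hence $|\lambda'|\le\lambda$.
For the right-angled system with graph $G$, formula \eqref{eq:steinberg} reads
\begin{equation}\label{eq:indep}
Z_G(t)=\sum_{I\subset G\ \mathrm{independent}}\Bigl(-\frac{t}{1+t}\Bigr)^{|I|}.
\end{equation}

Given a real algebraic integer $\lambda>1$, we always write
\[
\mu=1+\lambda,\qquad \mu'=1+\lambda',\qquad K=\Q(\lambda).
\]
Note that $t/(1+t)=1/\mu$ at $t=1/\lambda$.
We call $X$ \textit{light} if $f_X$ converges at $1/\lambda$, or equivalently if $Z_X$ has no zero in $[0,1/\lambda]$.
For light $X$ we put
\[
y(X,A)=\frac{f_X(1/\lambda)}{f_{X\sm A}(1/\lambda)}\in K.
\]
By Theorem \ref{th:classical}(iii), $y(X,A)\ge1$, and $y(X,A)$ does not decrease when $X$ is enlarged.

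\subsection{The region $\cD$}

A sector $\Sigma$ is a closed convex cone containing $1$.
We have
\begin{equation}\label{eq:log}
\log(1+x)=\int_0^1\frac{x}{1+sx}\,ds\in\Sigma\qquad(x\in\Sigma),
\end{equation}
because the argument of the integrand lies between $0$ and $\arg x$.

Let $\cE$ be the smallest class of entire functions which contains $1$ and contains
\[
h(w)=\exp\Bigl(w\sum_{i=1}^nc_ih_i(w)\Bigr)
\]
whenever $h_i\in\cE$ and $c_i\ge0$.
It is closed under products, and $h(1)\ge1$ for all $h\in\cE$.

\begin{lem}\label{lem:tame}
A number $w$ is tame if and only if $|h(w)|\le h(1)$ for all $h\in\cE$.
The set $\cK$ is an open subset of the unit disc, symmetric under complex conjugation.
It contains $(0,1)$ and does not meet $(-\infty,0]$.
\end{lem}

\begin{proof}
For $h$ as above,
\begin{equation}\label{eq:hratio}
\frac{h(w)}{h(1)}=\exp\Bigl(-\sum_ic_ih_i(1)\Bigl(1-w\frac{h_i(w)}{h_i(1)}\Bigr)\Bigr).
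\end{equation}
If $g_w(\Sigma)\subset\Sigma$, induction gives $h(w)/h(1)\in\exp(-\Sigma)$, so $|h(w)|\le h(1)$.

Every $w$ with $|w|\le1$ is tame, since $g_w$ preserves the right half-plane.
Suppose that $|w|>1$ and that $|h(w)|\le h(1)$ for all $h\in\cE$.
Let $\Sigma_0$ be the convex cone generated by the numbers $1-wh(w)/h(1)$.
By \eqref{eq:hratio}, for each $z\in\Sigma_0$ there is $h\in\cE$ with $e^{-z}=h(w)/h(1)$.
Hence $\Re z\ge0$ and $g_w(z)\in\Sigma_0$.
So the closure $\Sigma$ of $\Sigma_0$ lies in the right half-plane and is preserved by $g_w$.
It is not contained in the imaginary axis, for otherwise the points $g_w(c(1-w))\in\Sigma$, $c\ge0$, would fill a circle.
Taking $z\in\Sigma$ with $\Re z>0$, we get $1=\lim g_w(nz)\in\Sigma$.
Thus $\Sigma$ is a sector, and $w$ is tame.

Openness and symmetry of $\cK$ follow from this criterion.
The function $h(w)=e^w$ shows that $(0,1)\subset\cK$.
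Negative numbers $w$ are tame because $g_w$ preserves $[0,\infty)$.
\end{proof}

We call $w$ \textit{stable} if there are a sector $\Sigma$ and $\eta>0$ such that $g_v(\Sigma)\subset\Sigma\sm\{0\}$ whenever $|v-w|<\eta$.

\begin{lem}\label{lem:stable}
(i) If $g_w(\Sigma)\subset\Sigma$ and $|w|>1$, then $0\notin g_w(\Sigma)$.

(ii) The set $\overline{\cD}$ meets the unit circle only at $1$, and the real axis in $[-e^{-2},1]$.

(iii) If $|\zeta|\le1$ and $\zeta\notin\overline{\cD}$, then $1/\zeta$ is stable.
\end{lem}

\begin{proof}
(i) Suppose $g_w(z)=0$ with $z\in\Sigma$.
The curve $c\mapsto g_w(cz)$, $c\ge0$, lies in $\Sigma$ and passes through $0$ at $c=1$ with velocity $z$.
Hence $\pm z\in\Sigma$, so $\Re z=0$ and $|w|=|e^z|=1$.

For the other parts we use the following remark.
Suppose that $0<s<1$ and that $g_{w/s}$ preserves a sector $\Sigma$ with $\alpha,\beta>0$.
Then $g_w=(1-s)+s\,g_{w/s}$ maps $\Sigma$ into $(1-s)+\Sigma$, which has positive distance from the complement of $\Sigma$.
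Since $|g_v-g_w|\le|v-w|$ on $\Sigma$, the number $w$ is stable.

(ii) Let $w=-\rho$ with $0<\rho<e^2$, and let $\Sigma=\{x+iy:|y|\le\tau x\}$ with $\tau>0$.
On $\Sigma$ we have $|\sin y|\le\tau x$ and $\cos y\ge1-\tau^2x^2/2$.
Therefore $g_w(\Sigma)\subset\Sigma$ as soon as
\[
\rho e^{-x}\bigl(x-1+\tau^2x^2/2\bigr)\le1\qquad\text{for all }x\ge0.
\]
The left side is at most $\rho e^{-2}(1+2\tau^2)$, so this holds for small $\tau$.
By the remark, every $w\in(-e^2,0)$ is stable.

Next let $|w|=1$ and $w\ne1$, and take $\alpha=\beta=\pi/2-\varepsilon$.
Let $\xi$ be a point of the closed unit disc such that $1-\xi$ is not interior to $\Sigma$.
Then $\xi$ lies in one of the two segments cut off by the chords from $1$ to $e^{\pm2i\varepsilon}$, so $|\arg\xi|\le2\varepsilon$ and $|\xi|\ge\cos\varepsilon$.
On the other hand, if $\xi=we^{-z}$ with $z\in\Sigma$ and $|\arg\xi|\le2\varepsilon$, then
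\[
|\xi|\le\exp\bigl(-(|\arg w|-2\varepsilon)\tan\varepsilon\bigr)<\cos\varepsilon
\]
for small $\varepsilon$.
Hence the compact set $g_w(\Sigma)\cup\{1\}$ lies in the interior of $\Sigma$, and $w$ is stable.
Since the reciprocal of a stable number is not in $\overline{\cK}$, part (ii) follows.

(iii) If $\zeta$ is real, then $1/\zeta\in(-e^2,0)$, and this case has been treated.
Otherwise put $w=1/\zeta$.
For some $s<1$ close to $1$, the non-real number $v=w/s$ is tame.
A sector preserved by $g_v$ contains $1-v$, and hence the points $g_v(c(1-v))$ for $c\ge0$.
Their imaginary parts take both signs.
So $\alpha,\beta>0$, and the remark applies.
\end{proof}

\section{The conjugates of growth rates}

In this section $(\Gamma,S)$ has growth rate $\lambda>1$.
After replacing $S$ by a minimal subset with the same growth rate, we may assume that every proper subset of $S$ is light.
We fix $\lambda'$ and write $x\mapsto x'$ for the corresponding embedding of $K$.
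For $s\in X\subset S$ put
\[
r(X,s)=1-\frac{Z_X(1/\lambda)}{Z_{X\sm s}(1/\lambda)}\in K.
\]
Then $r(S,s)=1$.
For $X\ne S$ we have $0<r(X,s)<1$ and $(1-r(X,s))^{-1}=y(X,\{s\})$, so $r(X,s)$ does not decrease when $X$ is enlarged.
If $Y\ne S$ and $Y\cap A=\{v_1,\dots,v_k\}$, then
\begin{equation}\label{eq:tele}
y(Y,A)=\prod_{i=1}^k\frac1{1-r(Y_i,v_i)},\qquad Y_i=(Y\sm A)\cup\{v_1,\dots,v_i\}.
\end{equation}
Sort the spherical subsets of $X$ which contain $s$ according to their connected component $T$ containing $s$.
Then \eqref{eq:steinberg} gives
\begin{equation}\label{eq:rec}
r(X,s)=\frac{y(X\sm s,N(s))}{\mu}\bigl(1+E(X,s)\bigr),\qquad E(X,s)=\sum_T\varepsilon_T\,y(X\sm N[s],N[T]).
\end{equation}
Here $T$ runs over the connected spherical sets with $s\in T\subset X$ and $|T|\ge2$, and
\[
\varepsilon_T=(-1)^{|T|-1}\frac{\mu\lambda^{-\ell_T}}{f_T(1/\lambda)}.
\]
In the right-angled case $E(X,s)=0$.
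In general, Theorem \ref{th:classical}(i) gives, for $0<|t|\le1/3$,
\[
\Bigl|\frac{(1+1/t)\,t^{\ell_T}}{f_T(t)}\Bigr|\le2^{|T|+1}|t|^{\ell_T-1}\le(4|t|)^{\ell_T-1}.
\]
So if $\lambda\ge24$, then $|\varepsilon_T|\le(32/\lambda)^{\ell_T-1}$, and the same bound holds for $|\varepsilon_T'|$ when $|\lambda'|\ge\lambda/8$.
We set
\[
E^*(X,s)=\sum_T(32/\lambda)^{\ell_T-1}\,y(X\sm N[s],N[T]).
\]

\begin{lem}\label{lem:error}
As $\lambda\to\infty$, we have $E^*(X,s)=O\bigl((\log\lambda)^2/\lambda\bigr)$, uniformly in $(\Gamma,S)$, $X$ and $s$.
\end{lem}

\begin{proof}
We use induction on $|X|$, assuming that $E^*\le1/2$ for all proper subsets of $X$.
For $v\in Y\subsetneq X$, formula \eqref{eq:rec} gives
\begin{equation}\label{eq:a}
y(Y\sm v,N(v))\le2\mu\,r(Y,v)\le2\mu.
\end{equation}
Let $v_1,\dots,v_k$ be the neighbours of $v$ in $Y$, and put $Y_0=Y\sm N[v]$ and $Y_i=Y_0\cup\{v_1,\dots,v_i\}$.
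By \eqref{eq:a} and monotonicity,
\[
y(Y_0,N(v_i))\le2\mu\,r(Y_0\cup v_i,v_i)\le2\mu\,r(Y_i,v_i).
\]
By \eqref{eq:tele} and \eqref{eq:a}, $\sum_ir(Y_i,v_i)\le\log2\mu$.
Hence $\sum_iy(Y_0,N(v_i))\le2\mu\log2\mu$.

Now let $v\in X$.
Apply the last inequality to the set $Y$ obtained from $X$ by deleting one neighbour of $v$, and bound the term of that neighbour by \eqref{eq:a}.
This gives
\begin{equation}\label{eq:b}
\sum_{x\in X\cap N(v)}y(X\sm N[v],N(x))\le D,\qquad D=2\mu(1+\log2\mu).
\end{equation}
In particular, every vertex of $X$ has at most $D$ neighbours in $X$.

By \eqref{eq:b}, the sets $T$ with $|T|=2$ contribute at most $(32/\lambda)^2D$ to $E^*(X,s)$.
A set $T$ with $|T|=k\ge3$ can be listed as $s=v_1,\dots,v_k$, with each $v_j$ $(j\ge2)$ adjacent to an earlier vertex.
So there are at most $(kD)^{k-1}$ such sets, and
\[
y(X\sm N[s],N[T])=\prod_{j=2}^ky\bigl(X\sm N[\{v_1,\dots,v_{j-1}\}],\,N(v_j)\bigr)\le(2\mu)^{k-1}.
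\]
Here \eqref{eq:a} applies to the $j$-th factor because neither $v_j$ nor $s$ belongs to its first argument.
Since $\ell_T-1\ge(k-1)(k+2)/2$, we obtain
\[
E^*(X,s)\le\Bigl(\frac{32}\lambda\Bigr)^2D+\sum_{k\ge3}\Bigl(2k\mu D\Bigl(\frac{32}\lambda\Bigr)^{(k+2)/2}\Bigr)^{k-1}=O\Bigl(\frac{(\log\lambda)^2}{\lambda}\Bigr).
\]
For large $\lambda$ this is at most $1/2$, so the induction continues.
\end{proof}

\begin{prop}\label{prop:necessary}
(i) If $(\Gamma,S)$ is right-angled, then $\mu/\mu'$ is not tame.

(ii) Let $w$ be stable, with $|w|<e^2$.
There are $\delta>0$ and $\lambda_0$, depending only on $w$, such that $|\mu/\mu'-w|\ge\delta$ whenever $\lambda\ge\lambda_0$.
\end{prop}

\begin{proof}
Suppose that one of the assertions fails.
In case (i), let $\Sigma$ be a sector preserved by $g_{\mu/\mu'}$.
Since $|\lambda'|\le\lambda$ and $\lambda'\ne\lambda$, we have $|\mu/\mu'|>1$, so $g_{\mu/\mu'}(\Sigma)\subset\Sigma\sm\{0\}$ by Lemma \ref{lem:stable}(i).
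In case (ii), let $\Sigma$ and $\eta$ be as in the definition of stability.
We may assume that $\lambda$ is as large, and $\mu/\mu'$ as close to $w$, as we wish.
In particular $|\lambda'|\ge\lambda/8$.

We prove by induction on $|X|$ that
\begin{equation}\label{eq:cone}
1-\frac{r(X,s)'}{r(X,s)}\in\Sigma\sm\{0\}\qquad(s\in X\subset S).
\end{equation}
Let $v\in Y\subsetneq X$ and $r=r(Y,v)$.
By the induction hypothesis and \eqref{eq:log},
\[
\frac{1-r'}{1-r}=1+\frac r{1-r}\Bigl(1-\frac{r'}r\Bigr)\in\exp(\Sigma).
\]
By \eqref{eq:tele}, $y(Y,A)'/y(Y,A)\in\exp(-\Sigma)$ for all $Y\subsetneq X$ and all $A$.
In particular $|y(Y,A)'|\le y(Y,A)$.
Now \eqref{eq:rec} gives, for some $z\in\Sigma$,
\[
1-\frac{r(X,s)'}{r(X,s)}=g_{\tilde w}(z),\qquad \tilde w=\frac\mu{\mu'}\cdot\frac{1+E(X,s)'}{1+E(X,s)}.
\]
In case (i), $\tilde w=\mu/\mu'$.
In case (ii), both $|E(X,s)|$ and $|E(X,s)'|$ are at most $E^*(X,s)$, so $|\tilde w-w|<\eta$ by Lemma \ref{lem:error}.
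This proves \eqref{eq:cone}.
But $r(S,s)=r(S,s)'=1$, which contradicts \eqref{eq:cone}.
\end{proof}

\section{Right-angled Coxeter groups with a prescribed growth rate}

In this section $\lambda$ is any real algebraic integer with $\mu=1+\lambda\ge100$, and $d$ is its degree.
All Coxeter systems are right-angled and are identified with their graphs.

\subsection{A semiring attached to $\lambda$}

Let $\cS\subset K$ be the set of finite sums of numbers $y(H,A)$, where $H$ is a light graph and $A$ is a set of vertices of $H$.
We allow the empty sum and the empty graph, so $0,1\in\cS$.
Every nonzero element of $\cS$ is at least $1$.

\begin{lem}\label{lem:semiring}
(i) The set $\cS$ is closed under addition and multiplication.

(ii) If $x_1,x_2\in\cS$ and $x_1+x_2<\mu$, then $1+\dfrac{x_1}{\mu-x_1-x_2}\in\cS$.

(iii) If $\mu\in\cS$, then $\lambda$ is the growth rate of a right-angled Coxeter group.
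\end{lem}

\begin{proof}
Part (i) holds because $y$ is multiplicative under disjoint unions.

Take pairs $(H_i,A_i)$, $1\le i\le n$, with $H_i$ light, and put $y_i=y(H_i,A_i)$.
Let $G$ be the disjoint union of the $H_i$ and a complete graph on new vertices $v_1,\dots,v_n$, with each $v_i$ also joined to all vertices of $A_i$.
An independent set contains at most one $v_i$, so \eqref{eq:indep} gives
\[
Z_G(t)=\Bigl(1-\frac t{1+t}\sum_i\frac{f_{H_i}(t)}{f_{H_i\sm A_i}(t)}\Bigr)\prod_iZ_{H_i}(t).
\]
By Theorem \ref{th:classical}(iii), the first factor is strictly decreasing on $[0,1/\lambda]$.
Its value at $1/\lambda$ is $1-\sum y_i/\mu$.
If $\sum y_i=\mu$, then $1/\lambda$ is the first positive zero of $Z_G$, which proves (iii).
If $\sum y_i<\mu$, then $G$ is light.
Applying the same formula to $G\sm\{v_1,\dots,v_j\}$, we get
\[
y(G,\{v_1,\dots,v_j\})=\frac{\mu-\sum_{i>j}y_i}{\mu-\sum_iy_i},
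\]
which proves (ii).
\end{proof}

In particular, $\Phi(x)=\mu/(\mu-x)$ belongs to $\cS$ whenever $x\in\cS$ and $x<\mu$.

\begin{lem}\label{lem:dense}
The closure of $\cS$ in $\R$ contains $[2,\infty)$.
\end{lem}

\begin{proof}
Let $\delta=\sup_{x\ge2}\operatorname{dist}(x,\cS)$.
Then $\delta\le1/2$, since $\cS$ contains the non-negative integers.
Every $x\ge2$ can be written as $n+\Phi(x_1)$ with an integer $n\ge0$ and $x_1\in[\mu/3,3\mu/5]$, because $\Phi$ maps this interval onto $[3/2,5/2]$.
On $[0,2\mu/3]$ the derivative of $\Phi$ is at most $9/\mu$.
Approximating $x_1$ by elements of $\cS$, we get $\delta\le9\delta/\mu$.
Hence $\delta=0$.
\end{proof}

\subsection{Exact realization on an open set}

Let $V=K\otimes\R=\prod_\sigma K_\sigma$, where $\sigma$ runs over the archimedean places of $K$ and $K_\sigma$ is $\R$ or $\C$.
We give $V$ the maximum norm and write $\sigma_0$ for the place given by $K\subset\R$.
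The field $K$ is dense in $V$, and $\Lambda=\Z[\mu]$ is a lattice in $V$.
A \textit{box} is a product $U=\prod U_\sigma$ of nonempty open sets $U_\sigma\subset K_\sigma$.

\begin{prop}\label{prop:open}
There is a box $U$ with $U\cap K\subset\cS$ and $U_{\sigma_0}\subset[1,2]$.
\end{prop}

No assumption on the conjugates of $\lambda$ is needed here.
The idea is to apply Lemma \ref{lem:semiring}(ii) to pairs $(x,s-x)$ with a fixed sum $s$.
The denominator is then independent of $x$, so that the operation is exactly linear in $x$.

Define
\[
s_0=3,\quad s_{j+1}=3+\frac{2\mu}{\mu-s_j};\qquad q_{-1}=0,\quad q_0=1,\quad q_{j+1}=(\mu-3)q_j-2\mu q_{j-1}.
\]
By induction, $3\le s_j\le6$ and $\mu-s_j=q_{j+1}/q_j$.
Each $q_j$ is a monic integer polynomial of degree $j$ in $\mu$, so $q_0,\dots,q_{d-1}$ is a basis of $\Lambda$.
Define finite sets
\[
X_0=\{1,2\},\qquad X_{j+1}=\Bigl\{2+\epsilon+\frac{x+\tilde x}{\mu-s_j}\;:\;\epsilon\in\{0,1\},\ x,\tilde x\in X_j\Bigr\}.
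\]
We claim that $X_j\subset\cS$ and $s_j-X_j=X_j$.
If this holds for $j$, then $1+x/(\mu-s_j)\in\cS$ for all $x\in X_j$ by Lemma \ref{lem:semiring}(ii), so $X_{j+1}\subset\cS$.
Replacing $(\epsilon,x,\tilde x)$ by $(1-\epsilon,s_j-x,s_j-\tilde x)$ shows that $s_{j+1}-X_{j+1}=X_{j+1}$.

Since $q_{j+1}X_{j+1}=\{2,3\}q_{j+1}+q_jX_j+q_jX_j$, the set $q_kX_k$ is a translate of
\[
\Bigl\{\sum_{j=0}^kn_jq_j\;:\;n_j\in\Z,\ 0\le n_j\le2^{k-j}\Bigr\}.
\]
Its centre of symmetry is $q_ks_k/2$.
Put $p_k=q_k(s_k-1)/2=q_k+\mu q_{k-1}\in\Lambda$.
Taking $n_k=0$, we find
\begin{equation}\label{eq:digits}
q_kX_k\supset p_k+\Bigl\{\sum_{j<k}n_jq_j\;:\;n_j\in\Z,\ |n_j|\le2^{k-j-1}\Bigr\}.
\end{equation}

Let $\nu_k\in V$ have $\sigma$-component $\max(|\sigma q_k|,|\sigma q_{k-1}|)$.
Every component of $\nu_k$ tends to infinity.
Indeed, let $\theta_1,\theta_2$ be the roots of $x^2-(\sigma\mu-3)x+2\sigma\mu$, with $|\theta_1|\ge|\theta_2|$.
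The inequalities $|2\sigma\mu|\le1$ and $|\sigma\mu-3|\le2$ cannot both hold, so $|\theta_1|>1$.
The assertion now follows from $\sigma q_k-\theta_2\,\sigma q_{k-1}=\theta_1^k$.

\begin{lem}\label{lem:digits}
There is $\eta>0$ such that, for all large $k$, every $\xi\in\Lambda$ with $\|(\xi-p_k)/\nu_k\|<\eta$ belongs to $q_kX_k$.
\end{lem}

\begin{proof}
Consider the real algebra $\mathcal A=V[\theta]/(\theta^2-(\mu-3)\theta+2\mu)$, of dimension $2d$.
The element $\theta$ is invertible because $2\mu$ is.
So is $\theta-2$, because $(\theta-2)(\theta-\mu+5)=-10$.
Hence $\mu=\theta(\theta+3)/(\theta-2)$ is a real polynomial in $\theta$, and $\mathcal A=\R[\theta]$.
Therefore any $2d$ consecutive powers of $\theta$ form a basis of $\mathcal A$ over $\R$.
The $V$-linear map $\psi:\mathcal A\to V$ with $\psi(1)=q_0$ and $\psi(\theta)=q_1$ satisfies $\psi(\theta^j)=q_j$ for all $j\ge0$.

Let $L\ge1$ be an integer, to be fixed below.
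Choose $\eta>0$ so that, whenever $a,b\in V$ have norm less than $\eta$, the element $a+b\theta^{-1}$ is a combination of $\theta^{-L},\dots,\theta^{-L-2d+1}$ with real coefficients in $[-1,1]$.
Let $k\ge L+2d$, and let $\xi$ be as in the statement.
Working at each place separately, we can write $\xi-p_k=aq_k+bq_{k-1}$ with $\|a\|,\|b\|<\eta$.
Thus
\[
\xi-p_k=\psi\bigl((a+b\theta^{-1})\theta^k\bigr)=\sum_{j=0}^{k-L}c_jq_j,\qquad c_j\in[-1,1].
\]

The sequence $(q_j)$ satisfies the linear recurrence given by the norm $P$ of the polynomial $x^2-(\mu-3)x+2\mu$ from $K$ to $\Q$.
This is a monic integer polynomial of degree $2d$; let $M$ be the sum of the absolute values of its coefficients.
For $j=k-L,k-L-1,\dots,2d$ in turn, keep the integer part $n_j$ of the current coefficient of $q_j$, and use the recurrence to carry the fractional part to $q_{j-1},\dots,q_{j-2d}$.
The carries received by any one coefficient total at most $M$ in absolute value.
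We obtain
\[
\xi-p_k=\sum_{j=2d}^{k-L}n_jq_j+\xi_0,\qquad |n_j|\le M+2,
\]
where $\xi_0$ is a combination of $q_0,\dots,q_{2d-1}$ with real coefficients bounded by $M+1$.
Since $\xi_0\in\Lambda$, it lies in a finite set independent of $L$, $k$ and $\xi$.
Expand $\xi_0$ in the basis $q_0,\dots,q_{d-1}$.
Then $\xi-p_k=\sum_{j\le k-L}n_jq_j$ with integers $|n_j|\le M_1$, where $M_1$ depends only on $\mu$.
If $L$ is chosen with $2^{L-1}\ge M_1$, then \eqref{eq:digits} shows that $\xi\in q_kX_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:open}]
Let $\xi_1,\xi_2\in q_kX_k$, and put $x_i=\xi_i/q_k\in[0,6]$.
Apply Lemma \ref{lem:semiring}(ii) to $x_1$ and $(s_k-x_1)+x_2$, whose sum is at most $12$.
This gives
\begin{equation}\label{eq:quotient}
1+\frac{x_1}{\mu-s_k-x_2}=1+\frac{\xi_1}{q_{k+1}-\xi_2}\in\cS\cap[1,2].
\end{equation}
The sequences $p_k/\nu_k$ and $(q_{k+1}-p_k)/\nu_k$ are bounded in $V$.
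Pass to a subsequence along which they converge, to $C_1$ and $C_2$ respectively.
Consider the box
\[
U=\{1+z_1/z_2\;:\;\|z_1-C_1\|<\eta,\ \|z_2-C_2\|<\eta,\ z_2\text{ invertible}\}.
\]
Write an element of $U\cap K$ as $1+a/b=1+z_1/z_2$, with $a,b\in\Lambda$ and $b\ne0$.
Choose $\kappa_k\in\Lambda$ at bounded distance from $\nu_kz_2/b$.
Since all components of $\nu_k$ tend to infinity, $b\kappa_k/\nu_k\to z_2$ and $a\kappa_k/\nu_k\to z_1$.
By Lemma \ref{lem:digits}, both $\xi_1=a\kappa_k$ and $\xi_2=q_{k+1}-b\kappa_k$ lie in $q_kX_k$ for large $k$ in the subsequence.
So $1+a/b\in\cS\cap[1,2]$ by \eqref{eq:quotient}.
Finally, $U_{\sigma_0}\subset[1,2]$ because $K$ is dense in $V$.
\end{proof}

\subsection{Reduction to one conjugate at a time}

It is now convenient to use $\cR=\mu^{-1}\cS$.
Our aim is to show that $1\in\cR$.
By Lemma \ref{lem:semiring}, $\cR$ contains $1/\mu$, is closed under addition, and satisfies
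\begin{equation}\label{eq:R}
c,r\in\cR,\quad r<1\quad\Longrightarrow\quad\frac c{1-r}\in\cR.
\end{equation}

\begin{defi}(admissible box, free place)

A box $U$ is \textit{admissible} if $U\cap K\subset\cR$.
Its \textit{height} is $\sup U_{\sigma_0}$.
A place $\sigma\ne\sigma_0$ is \textit{free} if there is an admissible box $U$ of height at most $1/2$ with $1\in U_\sigma$.
\end{defi}

By Proposition \ref{prop:open}, there is an admissible box $U^\circ$ of height at most $2/\mu$.

\begin{lem}\label{lem:boxes}
Sums and positive integer multiples of admissible boxes are admissible.
Let $U$ be admissible of height $\tau<1$, and let $F(r)=c(1-r)^{-m}$ with $0\ne c\in\cR$ and an integer $m\ge1$.
Then
\[
F(U):=\prod_\sigma\{\sigma(c)(1-r)^{-m}\;:\;r\in U_\sigma\sm\{1\}\}
\]
is an admissible box of height $F(\tau)$.
\end{lem}

\begin{proof}
The assertion on multiples is clear.
Suppose that $x\in K$ equals $r+\tilde r$ with $r\in U$ and $\tilde r\in\tilde U$.
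Choose $r_1\in K$ close to $r$.
Then $r_1\in U\cap K$ and $x-r_1\in\tilde U\cap K$, so $x\in\cR$.

The factors of $F(U)$ are nonempty and open.
Suppose that $x\in K$ equals $F(r)$, where $r\in U$ and $1-r$ is invertible.
Choose $r_1\in K$ close to $r$, and define $r_2\in K$ by $x=c(1-r_1)^{1-m}(1-r_2)^{-1}$.
Then $r_2$ is also close to $r$.
Hence $r_1,r_2\in U\cap K$, and $x\in\cR$ by \eqref{eq:R}.
\end{proof}

\begin{prop}\label{prop:criterion}
If every place $\sigma\ne\sigma_0$ is free, then $\lambda$ is the growth rate of a right-angled Coxeter group.
\end{prop}

\begin{proof}
Let $F(r)=\mu^{-1}(1-r)^{-1}$, and let $\sigma_1,\dots,\sigma_n$ be the places other than $\sigma_0$.
If $U$ is a box witnessing that $\sigma_i$ is free, then the $\sigma_i$-factor of $F(U)$ contains all elements of $K_{\sigma_i}$ of large modulus.
So $U^i=F(U)+F(U)$ is an admissible box of height at most $4/\mu$ whose $\sigma_i$-factor is all of $K_{\sigma_i}$.

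Put $B^0=U^\circ$ and $B^i=F(B^{i-1})+U^i$.
At a place $\sigma$, the map $F$ sends $K_\sigma\sm\{1\}$ onto $K_\sigma\sm\{0\}$, and the sum of the latter set with a nonempty open set is $K_\sigma$.
By induction, $B^i$ is admissible, has height at most $6/\mu$, and has the factor $K_{\sigma_j}$ at $\sigma_j$ for $1\le j\le i$.

By Lemma \ref{lem:dense}, there is $r\in\cR$ such that the real number $1-r$ lies in the $\sigma_0$-factor of $B^n$.
There is no condition at the other places, so $1-r\in B^n\cap K\subset\cR$.
Hence $1\in\cR$, and Lemma \ref{lem:semiring}(iii) applies.
\end{proof}

\subsection{The case of a real conjugate}

\begin{lem}\label{lem:real}
A real place $\sigma$ with $0<\sigma\mu<\mu-4$ is free.
\end{lem}

\begin{proof}
Choose an integer $n$ with $\sigma\mu/4<n<\mu/4$, and put $c=n/\mu\in\cR$ and $F(r)=c/(1-r)$.
Since $c<1/4$, the map $F$ preserves the class of admissible boxes of height at most $1/2$.
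It is hyperbolic at $\sigma_0$, and so has infinite order in $\mathrm{PGL}_2(K)$.
At $\sigma$ it is elliptic, because $\sigma c>1/4$.
Having infinite order, it is conjugate there to an irrational rotation of $\R\cup\{\infty\}$.
So there is a least $k\ge0$ for which the $k$-th iterate sends a point of $U^\circ_\sigma$ to $1$.
The box $F^k(U^\circ)$ shows that $\sigma$ is free.
\end{proof}

\subsection{The case of a non-real conjugate}

For an integer $m\ge8$ put $a=1/(m-2)$, $b=1/(m-3)$ and
\[
\gamma_m=(b-a)(1-b)^m,\qquad R_m=b(1+b)^m\frac{(m+1)^{m+1}}{m^m}.
\]
Then $R_m>4$, and $R_m\to e^2$ as $m\to\infty$.
Moreover, $R_8=19.85\ldots<20$ and $\gamma_8=0.00559\ldots>1/180$.

\begin{lem}\label{lem:complex}
Let $\sigma$ be a complex place.
If some nonzero $c\in\cR$ satisfies $R_mc\le|\sigma c|\le\gamma_m$, then $\sigma$ is free.
\end{lem}

\begin{proof}
Call an admissible box \textit{low} if its height is at most $1/(m+1)$.
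Let $n$ be a positive integer with
\begin{equation}\label{eq:n}
n|\sigma c|\le b(1+b)^m.
\end{equation}
Then $nc\le m^m/(m+1)^{m+1}$, so $F_n(r)=nc(1-r)^{-m}$ sends low boxes to low boxes.

We first find a low box $U$ and a point $x_0\in U_\sigma$ with $0<|x_0|\le b$.
We have
\[
\frac1\mu\le c\le\frac{\gamma_m}{R_m}<\frac1{4(m-2)(m-3)},
\]
so every admissible box of height at most $2c$, such as $U^\circ$, is low.
Take $0\ne x\in U^\circ_\sigma$.
If $|x|\le b$, we are done.
Otherwise the box $2(m-3)U^\circ$ has height less than $1/2$, and its $\sigma$-factor contains a point of modulus at least $2$.
Its image under $r\mapsto c/(1-r)$ has height at most $2c$, and contains at $\sigma$ a nonzero point of modulus at most $|\sigma c|<b$.

Let $\Delta\subset U_\sigma\sm\{0\}$ be a disc centred at $x_0$.
Define meromorphic functions on $\Delta$ by
\[
\varphi_0(x)=x,\qquad\varphi_{j+1}=n_j\,\sigma(c)\,(1-\varphi_j)^{-m},
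\]
where $n_j$ is the least positive integer for which $|\varphi_{j+1}(x_0)|\ge a$.
If $|\varphi_j(x_0)|\le b$, then
\[
|\sigma c|\,|1-\varphi_j(x_0)|^{-m}\le\gamma_m(1-b)^{-m}=b-a.
\]
By induction, $a\le|\varphi_{j+1}(x_0)|\le b$ for all $j\ge0$, and every $n_j$ satisfies \eqref{eq:n}.

The logarithmic derivative of $\varphi_{j+1}$ equals that of $\varphi_j$ multiplied by $m\varphi_j/(1-\varphi_j)$.
At $x_0$ this factor is nonzero, and for $j\ge1$ its modulus is at least $ma/(1+a)=m/(m-1)$.
Thus the values of the $\varphi_j$ at $x_0$ are bounded, while their derivatives at $x_0$ tend to infinity.
If no $\varphi_j$ took the value $1$ on $\Delta$, then all of them would be holomorphic and would omit $0$ and $1$.
This is impossible by Montel's theorem.
Let $j$ be least with $1\in\varphi_j(\Delta)$.
Then $F_{n_{j-1}}\circ\dots\circ F_{n_0}(U)$ is a low box whose $\sigma$-factor contains $1$.
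\end{proof}

\begin{cor}\label{cor:small}
Let $R\ge R_m$, let $B\ge1/\gamma_m$ be an integer, and suppose that $\mu\ge R(B+1)+2B$.
Then every complex place $\sigma$ with $|\sigma\mu|\le\mu/R$ is free.
\end{cor}

\begin{proof}
Let $n\ge0$ be the least integer with $|\sigma\mu-n|\ge B$.
Then $n\le2B$.
By \eqref{eq:R}, $c=1/(\mu-n)$ lies in $\cR$, and $|\sigma c|\le\gamma_m$.
If $n=0$, then $|\sigma c|/c=\mu/|\sigma\mu|\ge R$.
If $n\ge1$, then $|\sigma\mu-n|<B+1$, so $|\sigma c|/c\ge(\mu-2B)/(B+1)\ge R$.
Now apply Lemma \ref{lem:complex}.
\end{proof}

\begin{cor}\label{cor:compact}
Let $C\subset\cK$ be compact.
If $\mu$ is large enough in terms of $C$ alone, then every complex place $\sigma$ with $\sigma\mu/\mu\in C$ is free.
\end{cor}

\begin{proof}
The class $\cE$ is closed under powers.
So by Lemma \ref{lem:tame} and compactness, there is a finite subset of $\cE$ which contains, for each $\zeta\in C$, a function $h$ with $|h(1/\zeta)|>21h(1)$.
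For each function in this subset fix a recursive expression $h(w)=\exp(w\sum c_ih_i(w))$, and define recursively
\[
h_\mu(w)=\prod_i\Bigl(1-\frac{w\,h_{i,\mu}(w)}\mu\Bigr)^{-\lfloor c_i\mu\rfloor},
\]
the constant function $1$ being left unchanged.
As $\mu\to\infty$, we have $h_\mu\to h$ uniformly on compact sets.
For large $\mu$, induction on the expression shows that
\[
h_\mu(1)=\prod_i\Phi\bigl(h_{i,\mu}(1)\bigr)^{\lfloor c_i\mu\rfloor}\in\cS,
\]
and that its image under $\sigma$ is $h_\mu(w)$, where $w=\mu/\sigma\mu$.
Choose $h$ for $\zeta=1/w$, and put $c=h_\mu(1)/\mu\in\cR$.
Then $\sigma c=wh_\mu(w)/\mu$, and $|w|>1$.
For large $\mu$ we get $20c\le|\sigma c|\le\gamma_8$, uniformly for $\zeta\in C$.
So Lemma \ref{lem:complex} applies with $m=8$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem B]
Part (1) follows from Proposition \ref{prop:necessary}(i) and Lemma \ref{lem:tame}.

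For part (2), note that $C\sm\cK$ is a compact subset of the disc $|\zeta|<e^{-2}$.
So there is $R>e^2$ such that $C_1=C\cap\{|\zeta|\ge1/R\}$ is contained in $\cK$.
Choose $m$ with $R_m\le R$.
If $\lambda$ is large in terms of $C$, then every complex place is free, by Corollary \ref{cor:small} or by Corollary \ref{cor:compact} applied to $C_1$.
A real place $\sigma\ne\sigma_0$ satisfies $0<\sigma\mu\le\mu\max_{\zeta\in C}|\zeta|<\mu-4$ for large $\lambda$, and so is free by Lemma \ref{lem:real}.
Proposition \ref{prop:criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
The condition on real conjugates is necessary by Theorem B(1).
If it holds, the real places other than $\sigma_0$ are free by Lemma \ref{lem:real}.
The complex places are free by Corollary \ref{cor:small} with $m=8$, $R=20$ and $B=180$, since $20\cdot181+360=3980<\mu$.
So $\lambda$ is a growth rate by Proposition \ref{prop:criterion}.

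Salem and Pisot numbers $\lambda\ge4000$ satisfy the hypotheses, because $|\lambda'|\le1$.
Finally, let $\lambda$ be any Perron number.
Choose $n\ge1$ so that $(\lambda')^n>0$ for every $\lambda'$ whose argument is a rational multiple of $\pi$.
If $k$ is a multiple of $n$, then $\lambda^k$ has no negative real conjugate.
Since $|\lambda'|<\lambda$, it satisfies the remaining hypotheses when $k$ is large.
\end{proof}

\begin{proof}[Proof of Theorem C]
The description of $\overline{\cD}$ is Lemma \ref{lem:stable}(ii).
Suppose that $\lambda_n'/\lambda_n\to\zeta$.
Then $|\zeta|\le1$ and $(1+\lambda_n')/(1+\lambda_n)\to\zeta$.
If $\zeta\notin\overline{\cD}$, then $|1/\zeta|<e^2$, and $1/\zeta$ is stable by Lemma \ref{lem:stable}(iii).
This contradicts Proposition \ref{prop:necessary}(ii).

Conversely, let $\zeta\in\cD$ be non-real.
In the polynomial $(x-n)(x-n\zeta)(x-n\bar\zeta)$, replace each non-leading coefficient by a nearest integer congruent to $2$ modulo $4$.
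The resulting cubic is irreducible by Eisenstein's criterion, and its roots divided by $n$ tend to $1$, $\zeta$ and $\bar\zeta$.
For large $n$, let $1+\lambda_n$ be its real root.
Apply Theorem B(2) to a compact neighbourhood of $\{\zeta,\bar\zeta\}$ in $\cD\sm\R$.
It shows that $\lambda_n$ is a growth rate for large $n$, and so $\zeta$ is a limit of the required kind.
The set of such limits is closed, and the non-real points of $\cD$ are dense in $\overline{\cD}$.
\end{proof}

\end{document}
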